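\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Heights and the rank of matrices over a multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n\times n$ matrix of rank $d$ has its off-diagonal entries in a multiplicative group of rank $r\geq 1$ and its diagonal entries outside that group. We prove that $n\leq (2rd)^{Cd}$, which is optimal up to the constant $C$ when $r\geq d^2$. For groups of rank one, such as the powers of two, we prove that $n\leq (2d)^{C\log 2d}$. Both results improve the bound $\log n=O(rd^7\log d)$ of Alon and Solymosi. It follows that sumsets and distance sets generate multiplicative groups of polynomially large rank.
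\end{abstract}

\section{Introduction}

A matrix whose diagonal entries differ in kind from its other entries tends to have large rank. This principle has many uses in combinatorics, see \cite{Alon}. Alon and Solymosi \cite{AS} found an arithmetic version of it. For a subgroup $G$ of $\C^*$, call a square complex matrix a \emph{$G$-matrix} if all its off-diagonal entries belong to $G$ and none of its diagonal entries does. Let $n(r,d)$ be the largest order of a $G$-matrix of rank at most $d$, over all groups $G$ of rank at most $r$. Using the bounds for linear equations in multiplicative groups from \cite{ESS,AV}, they showed that
\[
\log n(r,d)=O(rd^7\log d).
\]
In particular a large $G$-matrix of order $n$ has rank at least $((\log n)/r)^{1/8}$. They asked for better estimates and singled out the group of powers of two, for which they gave examples of rank $O(n^{1/3})$. We know of no later improvement of their bound. Related counting problems are studied in \cite{MOS}, and matrices with entries from a fixed finite set in \cite{Bukh,RY}.

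Throughout, $C$ and $c$ are positive absolute constants which may change from one occurrence to the next. Our first result applies to all groups of finite rank.

\begin{theorem}\label{main}
For all positive integers $r$ and $d$,
\[
n(r,d)\leq (2rd)^{Cd}.
\]
Hence, if $G$ has rank at most $r$, every $G$-matrix of order $n\geq 3$ has rank at least $c\log n/\log(2r\log n)$.
\end{theorem}

Thus the dependence on $r$ is polynomial rather than exponential. For $d\geq 2$ and $r\geq d^2$ we also show that $n(r,d)\geq (rd)^{cd}$, so in this range the theorem determines $\log n(r,d)$ up to a constant factor. For groups of rank one we can say much more.

\begin{theorem}\label{one}
For every positive integer $d$,
\[
n(1,d)\leq (2d)^{C\log 2d}.
\]
In particular, an $n\times n$ matrix whose off-diagonal entries are powers of two, and whose diagonal entries are not, has rank at least $\frac12\exp(c\sqrt{\log n})$.
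\end{theorem}

We derive Theorem \ref{main} from the following structural statement.

\begin{theorem}\label{rect}
Let $r,d$ be positive integers and put $Q=10^{12}r^2d^9$. If a matrix of rank at most $d$, not necessarily square, has all its entries in a subgroup of $\C^*$ of rank at most $r$, then it has a submatrix of rank one containing at least a $Q^{-21d}$ fraction of its entries.
\end{theorem}

The proofs do not use the Subspace Theorem. Counting the solutions of a single linear equation is too wasteful for our purpose, since their number can be exponential in $r$ \cite{BSSZ}. Instead we estimate the heights of large determinants built from Hadamard products of the rows and columns.

Section 2 collects the tools. Theorems \ref{main} and \ref{rect} are proved in Section 3, and Theorem \ref{one} in Section 4. Section 5 treats sumsets and distance sets and contains the lower bound on $n(r,d)$. Section 6 describes what remains open. In particular, we do not determine the growth of $n(r,d)$ for fixed $r$.

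\section{The main tools}

All the facts in this section are known. We include the short proofs of those needed in a special form.

\begin{enumerate}
\item Heights (see \cite[Chapter 1]{BG}).

Let $K$ be a number field. Normalize its absolute values $|\cdot|_v$ so that the product formula holds and the sum of $\log|z|_v$ over the archimedean places is $\E_\sigma\log|\sigma z|$, the average over the embeddings $\sigma:K\to\C$. The height of $z\in K^*$ is
\[
h(z)=\sum_v\log^+|z|_v=\frac12\sum_v\bigl|\log|z|_v\bigr|,
\]
and $h(0)=0$. It does not depend on $K$, and conjugates have the same height. We have $h(zw)\leq h(z)+h(w)$ and $h(z^k)=|k|h(z)$ for $k\in\Z$. By Kronecker's theorem, a nonzero number of height $0$ is a root of unity. Expanding an $N\times N$ determinant gives
\begin{equation}\label{det}
h\bigl(\det(g_{is})\bigr)\leq \log N!+\sum_{s=1}^N\sum_v\max_i\log^+|g_{is}|_v .
\end{equation}
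The double sum is at most the sum of the heights of all entries. In a group of small rank it is much smaller, by the next lemma.

\begin{lemma}\label{auerbach}
Let $G\subset K^*$ be a group of rank at most $r$. There are homomorphisms $\lambda_1,\ldots,\lambda_r:G\to\R$ with
\[
\max_i|\lambda_i(g)|\leq h(g)\leq\sum_i|\lambda_i(g)|\qquad(g\in G).
\]
If $S$ is a finite set of elements of $G$ of height at most $T$, then
\[
\sum_v\max_{g\in S}\log^+|g|_v\leq 2rT.
\]
\end{lemma}

\begin{proof}
The vectors $(\log|g|_v)_v$ span a real space of dimension at most $r$. Give it the norm $\frac12\sum_v|w_v|$. By Auerbach's lemma it has a basis of unit vectors $e_i$ whose coordinate functionals have norm one. Let $\lambda_i(g)$ be the coordinates of $(\log|g|_v)_v$, padded with zeros. The first claim is immediate. For $g\in S$ we have $\log^+|g|_v\leq T\sum_i|e_{i,v}|$, and summing over $v$ gives the second.
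\end{proof}

\item Hadamard products.

The entrywise product of two matrices satisfies
\[
\rank(A\bullet B)\leq\rank(A)\rank(B).
\]
If $V$ is a $d$-dimensional space of functions on a finite set, let $V^k$ be the span of all products of $k$ members of $V$. Clearly $\dim V^k\leq(k+1)^d$. We also need a weak form of Macaulay's bound on the growth of Hilbert functions.

\begin{lemma}\label{macaulay}
For $k\geq 2$ we have $\dim V^{k-1}\geq(1-d/k)\dim V^k$.
\end{lemma}

\begin{proof}
Order the monomials of each degree in a basis of $V$ lexicographically. Call a monomial standard if, as a function, it is not a linear combination of earlier ones of the same degree. The standard monomials of degree $k$ form a basis of $V^k$, and divisors of standard monomials are standard. Let each standard exponent vector $\alpha$ of degree $k$ send weight $\alpha_i$ to the vector obtained by lowering its $i$-th coordinate by one. It sends $k$ in total, while a vector $\beta$ of degree $k-1$ receives at most $\sum_i(\beta_i+1)=k+d-1$. So $k\dim V^k\leq(k+d-1)\dim V^{k-1}$.
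\end{proof}

\item The Mahler measure (see \cite[Section 1.6]{BG}).

If $F\in\Z[t,t^{-1}]$ is nonzero, then
\begin{equation}\label{mahler}
\sum_\gamma h(\gamma)\leq\int_0^1\log|F(e^{2\pi iu})|\,du\leq\max_{|t|=1}\log|F(t)|,
\end{equation}
where $\gamma$ runs over the nonzero complex roots of $F$, with multiplicity.

\item Three classical results, used only in Lemma \ref{conj}.

Dobrowolski's theorem \cite{Do} implies that a nonzero algebraic number of degree at most $e$ is either a root of unity or has height at least $c/(e\log^3 2e)$.

Freiman's lemma \cite[Lemma 5.13]{TV} states that a finite set $A$ of affine dimension $s$ in a real vector space satisfies $|A+A|\geq(s+1)|A|-\binom{s+1}{2}$. As $|A|\geq s+1$, this is at least $\frac{s+2}{2}|A|$.

Minkowski's lemma states that reduction modulo $3$ is injective on every finite subgroup of $GL_\rho(\Z)$. Such a group therefore has at most $3^{\rho^2}$ elements.
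\end{enumerate}

\section{Proof of Theorems \ref{main} and \ref{rect}}

The plan is as follows. An extremal choice gives a large submatrix whose rows and columns are well spread, and we must show that it has rank one. If it does not, we compute the ratio of two interpolation determinants in different bases of the same space. The outcome is that most cross ratios of entries have tiny height. Their conjugates must then be nearly equidistributed on the unit circle, whereas low rank forces a bias towards the point $1$.

The comparison of determinants is a finite analogue of the variational argument of Szpiro, Ullmo and Zhang \cite{SUZ}. The bases we use resemble those of Corvaja and Zannier \cite{CZ}, and the last step is in the spirit of Bilu's equidistribution theorem \cite{Bilu}.

\subsection{Spread matrices}

Let $M=(m_{xy})$ be a matrix with nonzero entries, row set $X$ and column set $Y$. We regard a column $y$ as the function $x\mapsto m_{xy}$ on $X$, and denote the column space by $V$. Given a positive integer $Q$, put $k=Q^3$. For $A\subset X$ let $N(A)$ be the dimension of the restriction of $V^k$ to $A$. This is the rank function of a matroid on $X$.

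\begin{definition}
The matrix $M$ is \emph{$Q$-spread} if both $M$ and its transpose have the following two properties.
\begin{itemize}
\item[(a)] A set of rows that does not span the row space has at most $Q^{-5}|X|$ members.
\item[(b)] $N(A)\geq\sqrt{|A|/|X|}\,N(X)$ for every $A\subset X$.
\end{itemize}
\end{definition}

\begin{proposition}\label{nospread}
Let $d\geq 2$, $r\geq1$ and $Q\geq 10^{12}r^2d^9$. A matrix of rank exactly $d$, with entries in a group of algebraic numbers of rank at most $r$, is not $Q$-spread.
\end{proposition}

In Sections 3.2 and 3.3 we suppose that $M$ is a counterexample and derive a contradiction. Let $G$ be the group generated by the entries of $M$. Define the \emph{cross ratios}
\[
\kappa(x,x';y,y')=\frac{m_{xy}m_{x'y'}}{m_{xy'}m_{x'y}},
\]
and let $H$ be the largest height of a cross ratio. Multiplying rows and columns by elements of $G$ changes neither the cross ratios nor spreadness. In this way any one row $x^*$ and any one column $y^*$ can be made to consist of ones. The entry in position $(x,y)$ then becomes $\kappa(x,x^*;y,y^*)$. So we may assume that all entries have height at most $H$. Random rows and columns are always chosen uniformly and independently.

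\subsection{Comparing determinants}

We first find bases of the powers of $V$ whose members differ from each other by only a few factors.

\begin{lemma}\label{balanced}
There is a product $P$ of $q=Q^2+2d$ columns such that, for every $j\geq1$, the space $V^{jQ^2}$ is spanned by functions of the form $P^j/g$, where $g$ is a product of $2dj$ columns.
\end{lemma}

\begin{proof}
Choose random columns $y_1,\ldots,y_q$. If some $2d$ of them fail to span $V$, then at least $d+1$ of these lie in the span of their predecessors among the $2d$, and that span is a proper subspace. By (a), the probability of this is at most
\[
\binom{q}{2d}2^{2d}Q^{-5(d+1)}\leq(4Q^2)^{2d}Q^{-5d}<1.
\]
So we can fix $y_1,\ldots,y_q$ such that any $2d$ of them span $V$. Put $P=y_1\cdots y_q$.

Call $\prod y_i^{\alpha_i}$ admissible if $0\leq\alpha_i\leq j$ for all $i$. In an admissible monomial of degree $l<jQ^2$, fewer than $Q^2$ exponents equal $j$. The $y_i$ with smaller exponents therefore span $V$. Hence the product of this monomial with any member of $V$ is a linear combination of admissible monomials of degree $l+1$. By induction, the admissible monomials of degree $jQ^2$ span $V^{jQ^2}$. Each of them is $P^j/g$ with $g$ of degree $jq-jQ^2=2dj$.
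\end{proof}

The next lemma is the heart of the proof. Put
\[
\varepsilon=160r^2d(H+1)/Q.
\]

\begin{lemma}\label{key}
For any two columns $y,y'$ we have $\E_{x,x'}h(\kappa(x,x';y,y'))\leq\varepsilon$. The same holds with the roles of rows and columns interchanged.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first claim. Let $N=\dim V^k$. The subspace $y^{Q^2}V^{k-Q^2}$ of $V^k$ has dimension $\dim V^{k-Q^2}$, which is at least $(1-2d/Q)N$ by Lemma \ref{macaulay}. Choose a basis of this subspace using Lemma \ref{balanced} with $j=Q-1$. Extend it to a basis of $V^k$ using the same lemma with $j=Q$. Write the result as
\[
\phi_yg_1,\ldots,\phi_yg_N,\qquad\text{where }\phi_y=y^{Q^2}P^{Q-1}.
\]
Every $g_s$ takes its values in $G$. In the first part of the basis, $1/g_s$ is a product of at most $2dQ$ columns. The remaining $g_s$, at most $2dN/Q$ in number, are products of $q+Q^2+2dQ\leq4Q^2$ columns or inverses of columns. Hence
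\[
\sum_{s=1}^N\max_{x\in X}h(g_s(x))\leq 10dQNH.
\]

Call $B\subset X$ a \emph{base} if $|B|=N(B)=N$, and fix an ordering of each base. For a base $B$, the determinant $\Delta_y(B)=\det(g_s(x))_{x\in B,\,s\leq N}$ is nonzero. We have $\log N\leq d\log(k+1)\leq dQ$, so (\ref{det}) and Lemma \ref{auerbach} give
\begin{equation}\label{Delta}
h(\Delta_y(B))\leq 20rdQNH+N\log N\leq 20rdQN(H+1).
\end{equation}

If $B$ and $B'$ are bases, the ratio $\det(f_s(x))_{x\in B}/\det(f_s(x))_{x\in B'}$ is the same for every basis $f_1,\ldots,f_N$ of $V^k$. Thus the number
\[
\frac{\prod_{x\in B}\phi_y(x)}{\prod_{x\in B'}\phi_y(x)}\cdot\frac{\Delta_y(B)}{\Delta_y(B')}
\]
does not change when $y$ is replaced by $y'$. Put $\rho=y/y'$, so that $\phi_y/\phi_{y'}=\rho^{Q^2}$. Applying (\ref{Delta}) to the four determinants involved, we obtain
\begin{equation}\label{bases}
h\left(\frac{\prod_{x\in B}\rho(x)}{\prod_{x\in B'}\rho(x)}\right)\leq\frac{80rdN(H+1)}{Q}
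\end{equation}
for all bases $B,B'$.

Now let $f(x)=\lambda_i(\rho(x))$, where $\lambda_i$ is one of the homomorphisms of Lemma \ref{auerbach}. Build a base $B$ greedily, going through $X$ in decreasing order of $f$, and a base $B'$ in increasing order. For real $t$ let $u=u(t)$ be the proportion of rows with $f>t$. The greedy choice and property (b) give
\begin{align*}
|B\cap\{f>t\}|&=N(\{f>t\})\geq N\sqrt u,\\
|B'\cap\{f\leq t\}|&=N(\{f\leq t\})\geq N\sqrt{1-u}.
\end{align*}
Since $\sqrt u+\sqrt{1-u}-1\geq u(1-u)$ on $[0,1]$, it follows that
\begin{align*}
\sum_{x\in B}f(x)-\sum_{x\in B'}f(x)&=\int_\R\bigl(|B\cap\{f>t\}|-|B'\cap\{f>t\}|\bigr)\,dt\\
&\geq N\int_\R u(1-u)\,dt=\frac N2\,\E_{x,x'}|f(x)-f(x')|.
\end{align*}
The left side is at most the height in (\ref{bases}), and $f(x)-f(x')=\lambda_i(\kappa(x,x';y,y'))$. Therefore $\E_{x,x'}|\lambda_i(\kappa)|\leq160rd(H+1)/Q$. Summing over $i$ completes the proof.
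\end{proof}

Since the entries of $M$ are determined by $d$ of its rows and $d$ of its columns, this estimate for the average height improves itself.

\begin{lemma}\label{boot}
We have $H+1\leq17d^2$, and hence $\varepsilon\leq3\cdot10^{-9}d^{-6}$.
\end{lemma}

\begin{proof}
Fix rows $x_0,x_1$ and columns $y_0,y_1$ whose cross ratio has height $H$. Add $d$ random rows and $d$ random columns. Choose a further random row $x^*$ and column $y^*$, and rescale so that these two consist of ones. In the resulting $(d+2)\times(d+2)$ array, $d^2+4d\leq 3d^2$ entries lie in a random row or a random column. By Lemma \ref{key}, each of them has expected height at most $\varepsilon$.

By (a), with probability at least $1-2dQ^{-5}\geq\frac12$ the $d$ random rows span the row space and the $d$ random columns span the column space. In that case they meet in a nonsingular block. So there is an outcome in which this block is nonsingular and the heights of the $d^2+4d$ entries have sum at most $6d^2\varepsilon$.

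Border the block by the row $x_a$ and the column $y_b$, where $a,b\in\{0,1\}$. The resulting determinant vanishes. So the entry in position $(x_a,y_b)$ is, up to sign, the bordered determinant with this entry replaced by $0$, divided by the determinant of the block. By (\ref{det}) its height is at most
\[
12d^2\varepsilon+2\log(d+1)!\leq12d^2\varepsilon+2d^2.
\]
Therefore $H\leq48d^2\varepsilon+8d^2\leq\frac12(H+1)+8d^2$, which gives $H+1\leq 16d^2+2\leq17d^2$. Finally, $\varepsilon\leq2720r^2d^3/Q\leq3\cdot10^{-9}d^{-6}$.
\end{proof}

\subsection{Matrices of small height}

\begin{lemma}\label{small}
Let $d\geq2$ and $s=100d^2$. Let $(a_{ij})$ be an $s\times s$ matrix of nonzero algebraic numbers which has rank at most $d$ and no vanishing $2\times2$ minor. Then $T=\sum_{i,j}h(a_{ij})>10^{-4}d^{-2}$.
\end{lemma}

\begin{proof}
Suppose that $T\leq10^{-4}d^{-2}$. Put
\[
\psi(z)=\log\frac{|1-z|}{\max(1,|z|)},
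\]
so that $\psi(z)=\psi(1/z)\leq\log2$. Call a quadruple $(i,i',j,j')$ proper if $i\neq i'$ and $j\neq j'$. Its cross ratio $\kappa$ then differs from $1$ and has height at most $T$. At non-archimedean places $\log|1-\kappa|_v\leq\log^+|\kappa|_v$. So the product formula for $1-\kappa$ gives
\begin{equation}\label{lower}
\E_\sigma\psi(\sigma\kappa)\geq-h(\kappa)\geq-T.
\end{equation}

Put $\delta=1/(100d)$ and $\theta=e^{-\delta}$. Call an embedding $\sigma$ good if $\bigl|\log|\sigma a_{ij}|\bigr|\leq\delta/4$ for all $i,j$. By Markov's inequality, the proportion of embeddings that are not good is at most $8T/\delta\leq0.08/d$.

Fix a good $\sigma$ and let $U$ be the matrix with entries $u_{ij}=\sigma a_{ij}/|\sigma a_{ij}|$. It has Frobenius norm $s$ and lies within Frobenius distance $\delta s$ of a matrix of rank at most $d$. Hence the squares of its $d$ largest singular values have sum at least $(1-\delta^2)s^2$. By the Cauchy--Schwarz inequality, $\operatorname{tr}\bigl((UU^*)^2\bigr)\geq0.9s^4/d$.

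Write $\omega=u_{ij}u_{i'j'}\overline{u_{ij'}u_{i'j}}$. Summing over all $s^4$ quadruples, we have for every $l\geq1$
\[
\sum\omega^l=\sum_{i,i'}\Bigl|\sum_ju_{ij}^l\overline{u_{i'j}}^{\,l}\Bigr|^2\geq0,
\]
and for $l=1$ the sum equals $\operatorname{tr}\bigl((UU^*)^2\bigr)$. Consequently
\[
\sum\log|1-\theta\omega|=-\sum_{l\geq1}\frac{\theta^l}{l}\sum\omega^l\leq-0.8s^4/d.
\]
There are at most $2s^3$ improper quadruples. Each contributes $\log(1-\theta)\geq-\log(200d)$, and $2s^3\log(200d)\leq0.1s^4/d$. So the sum over the proper quadruples is at most $-0.7s^4/d$.

For $\theta\leq t\leq1$ and $|\omega|=1$ we have
\[
|1-t\omega|^2=(1-t)^2+t|1-\omega|^2\leq\theta^{-1}|1-\theta\omega|^2.
\]
Since $\theta\leq|\sigma\kappa|\leq1/\theta$ and $\psi(z)=\psi(1/z)$, this yields $\psi(\sigma\kappa)\leq\log|1-\theta\omega|+\delta/2$. Hence, for good $\sigma$, the average of $\psi(\sigma\kappa)$ over the proper quadruples is at most $-0.6/d$. Averaging (\ref{lower}) over the proper quadruples now gives
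\[
-T\leq-0.96\cdot\frac{0.6}{d}+\frac{0.08}{d}\log2<-\frac1{2d},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nospread}]
Choose $s=100d^2$ random rows and $s$ random columns of $M$. Rescale so that a further random row and column consist of ones. By Lemma \ref{key}, the expected sum of the heights in the resulting $s\times s$ array is at most $s^2\varepsilon$.

As $d\geq2$, property (a) shows that two random columns $y,y'$ are proportional with probability at most $Q^{-5}$. If they are not, then for each $x'$ the rows $x$ with $m_{xy}m_{x'y'}=m_{xy'}m_{x'y}$ lie in a proper subspace of the row space. Thus a given $2\times2$ minor of the array vanishes with probability at most $2Q^{-5}$. With probability at least $1-2s^4Q^{-5}\geq\frac12$, none of them vanishes.

So there is an outcome with no vanishing $2\times 2$ minor in which the sum of the heights is at most $2s^2\varepsilon$. By Lemma \ref{boot} this is less than $10^{-4}d^{-2}$, contrary to Lemma \ref{small}.
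\end{proof}

\subsection{Submatrices of rank one}

\begin{proof}[Proof of Theorem \ref{rect}]
Let $M$ be the given matrix. Consider the $\Q$-algebra generated by its entries, their inverses, and the inverses of its nonzero $2\times2$ minors. By the Nullstellensatz this algebra has a homomorphism to $\overline\Q$. Applying it increases neither the rank of the matrix nor that of the group generated by the entries, and it creates no new submatrix of rank one. So we may assume that the entries are algebraic.

For a nonempty submatrix $A$, let $N_A$ and $N_A'$ be the dimensions of the $Q^3$-th powers of its column space and of its row space. Put
\[
\Psi(A)=Q^{5\rank A}\,N_A^2\,(N_A')^2.
\]
None of the three factors increases when rows or columns are deleted, and $1\leq\Psi(A)\leq Q^{21d}$. Let $|A|$ denote the number of entries of $A$, and choose $A$ to maximize $|A|/\Psi(A)$. Then $|A|\geq Q^{-21d}|M|$.

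If $A'$ consists of some of the rows, or some of the columns, of $A$, then $|A'|/|A|\leq\Psi(A')/\Psi(A)$. The first factor of $\Psi$ gives (a), and the other two give (b), for $A$ and for its transpose. So $A$ is $Q$-spread, and by Proposition \ref{nospread} it has rank one.
\end{proof}

To pass to principal submatrices we use the halving argument of Nisan and Wigderson \cite{NW}.

\begin{theorem}\label{principal}
Let $r,d,Q$ be as in Theorem \ref{rect}. If an $n\times n$ matrix $M$ of rank at most $d$ has its off-diagonal entries in a group of rank at most $r$, then it has a principal submatrix of rank at most one and order at least $Q^{-66d}n$.
\end{theorem}

\begin{proof}
We use induction on $d$, and may assume that $d,n\geq2$. Split the indices into two parts of size at least $n/3$. Apply Theorem \ref{rect} to the block whose rows come from the first part and whose columns come from the second. We obtain index sets $I,J$, each of size at least $Q^{-21d}n/3\geq Q^{-22d}n$, such that $M_{I,J}$ has rank one.

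Write $M=UW$, where $U$ has $d$ columns. Let $U_I$ consist of the rows of $U$ indexed by $I$, and $W_J$ of the columns of $W$ indexed by $J$. Sylvester's inequality gives $\rank U_I+\rank W_J\leq d+1$. Hence $M_{I,I}$ or $M_{J,J}$ has rank at most $\lfloor(d+1)/2\rfloor\leq2d/3$. By induction it has a principal submatrix of rank at most one and order at least $Q^{-44d}Q^{-22d}n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In a principal submatrix of rank one containing three indices $i,j,l$ we have $m_{ii}=m_{ij}m_{li}/m_{lj}\in G$. This is impossible in a $G$-matrix, so $n(r,d)\leq2Q^{66d}\leq(2rd)^{Cd}$.
\end{proof}

\section{An improved bound for groups of rank one}

The idea is to replace a generator of the group by a variable $t$. We show that this increases the rank at most quasi-polynomially. Over the field of rational functions, the powers of $t$ can be recognized by a functional equation of degree two, and then Hadamard products finish the proof.

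\subsection{Replacing the generator by a variable}

Consider first a matrix $(2^{a_{ij}})$ of rank $d$. Its Hadamard powers $(4^{a_{ij}})$, $(8^{a_{ij}}),\ldots$ also have small rank. So a large minor of $(t^{a_{ij}})$ vanishes to high order at $t=2,4,8,\ldots$, although it is not large on the unit circle. By (\ref{mahler}) it must vanish identically. (Multiple roots of determinants are also used by Bukh \cite{Bukh}.) For a general generator the height may be tiny, and the next lemma compensates for this by supplying many roots.

\begin{lemma}\label{conj}
Let $\beta$ be a nonzero algebraic number which is not a root of unity, and let $S$ be the set of all products of $64$ conjugates of $\beta$, repetitions allowed. Then $|S|\,h(\beta)\geq c$.
\end{lemma}

\begin{proof}
Put two conjugates in the same class if their ratio is a root of unity. The Galois group permutes the classes transitively. Say there are $e$ classes, each of size $b$. The product of a class has degree at most $e$ and height $b\,h(\beta)$. By Dobrowolski's theorem,
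\[
b\,h(\beta)\geq\frac{c}{e\log^32e}.
\]

The classes form a set $A$ of $e$ points in the $\Q$-vector space $\overline\Q^*/\text{(roots of unity)}$, which we write additively. They generate a lattice of some rank $\rho\geq1$. The Galois group acts on this lattice through a finite group that is transitive on $A$, so $e\leq3^{\rho^2}$ by Minkowski's lemma. Hence $\log 2e\leq2\rho^2$.

The set $A$ and its iterated sumsets have affine dimension at least $\rho-1$. Six applications of Freiman's lemma show that the $64$-fold sumset of $A$ has at least $(\rho/2)^6e\geq2^{-9}e\log^32e$ elements. Each of them is the image of at least $b$ elements of $S$, as one sees by varying one factor within its class. Thus $|S|\geq2^{-9}be\log^32e$, and the lemma follows.
\end{proof}

\begin{proposition}\label{generic}
Let $\beta\in\C^*$ not be a root of unity, and let $(a_{ij})$ be an integer matrix such that $(\beta^{a_{ij}})$ has rank at most $d$, where $d\geq2$. Then $(t^{a_{ij}})$ has rank at most $d^{C\log d}$ over $\Q(t)$.
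\end{proposition}

\begin{proof}
For transcendental $\beta$ the two ranks are equal, so let $\beta$ be algebraic. Suppose that $l$ is a positive integer for which $(t^{a_{ij}})$ has a nonzero minor $F(t)$ of order $D=2d^{300l}$. It suffices to show that $l\leq C\log d$. By Hadamard's inequality, $|F(t)|\leq D^{D/2}$ on the unit circle.

Let $\gamma$ be a product of at most $300l$ conjugates of $\beta$. Then $(\gamma^{a_{ij}})$ is a Hadamard product of at most $300l$ matrices of rank at most $d$. Its rank is therefore at most $D/2$, and so $\gamma$ is a root of $F$ of multiplicity at least $D/2$.

With $S$ as in Lemma \ref{conj}, this applies to all elements of the sets $\beta^{200i}S$ for $1\leq i\leq l$. The heights in the $i$-th set lie between $(200i-64)h(\beta)$ and $(200i+64)h(\beta)$, so these sets are disjoint. Now (\ref{mahler}) gives
\[
\frac D2\sum_{i=1}^l100i\,|S|\,h(\beta)\leq\frac D2\log D.
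\]
By Lemma \ref{conj} we get $cl^2\leq\log2+300l\log d$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{one}}

We need a simple fact about filling in a diagonal.

\begin{lemma}\label{complete}
Suppose the off-diagonal entries of a square matrix $A$ over a field are given, and $\rank A_{I,J}\leq D$ whenever $I$ and $J$ are disjoint. After deleting at most $2D$ indices, the diagonal can be filled in so that the rank is at most $D$.
\end{lemma}

\begin{proof}
Take a largest nonsingular block $A_{I,J}$ with $I\cap J=\emptyset$, and delete the indices in $I\cup J$. For distinct remaining indices $i,j$, the block $A_{I\cup\{i\},J\cup\{j\}}$ is singular. So $a_{ij}=A_{i,J}A_{I,J}^{-1}A_{I,j}$. Use the same formula for $i=j$.
\end{proof}

Let $M$ be a $G$-matrix of order $n$ and rank at most $d$, where $G$ has rank at most one. We may assume that $d\geq2$ and that $G$ is generated by the off-diagonal entries. Then $G=\mu\times\langle\alpha\rangle$, where $\mu$ is the group of $w$-th roots of unity for some $w$, and $\alpha$ is either $1$ or not a root of unity. For $i\neq j$ write $m_{ij}=\zeta_{ij}\alpha^{a_{ij}}$ with $\zeta_{ij}\in\mu$ and $a_{ij}\in\Z$, taking $a_{ij}=0$ if $\alpha=1$. Put
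\[
Z=(\zeta_{ij}),\qquad T(t)=(t^{a_{ij}}),
\]
with the diagonals left open for now.

We remove the torsion by means of a Galois automorphism, a device familiar from the study of torsion points \cite{BS}. Choose $u$ congruent to $-2$ modulo the odd part of $w$, and to $-5$ modulo the largest power of $2$ dividing $w$. Then $u$ is coprime to $w$. So there is an automorphism $\tau$ of $\overline\Q$ with $\tau(\zeta)=\zeta^u$ for $\zeta\in\mu$. If $\alpha$ is transcendental, extend $\tau$ to $\overline\Q(\alpha)$ by $\tau(\alpha)=\alpha$. Define
\[
\chi(z)=\begin{cases}z^2\,\tau(z)&\text{if $w$ is odd,}\\ z^{10}\,\tau(z)^7\,\tau(\tau(z))&\text{if $w$ is even.}\end{cases}
\]
The map $\chi$ is multiplicative and has the following properties.
\begin{enumerate}
\item If $A$ has rank at most $\rho$, then the matrix $\chi(A)$, obtained by applying $\chi$ to each entry, has rank at most $\rho^{18}$. This follows from the bound for Hadamard products.
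\item If $z\neq0$ is algebraic, then $h(\chi(z))\geq h(z)$, because $2-1\geq1$ and $10-7-1\geq1$. In particular, if $\alpha\neq1$ then $\chi(\alpha)$ is not a root of unity. For transcendental $\alpha$ this is clear directly.
\item The solutions of $\chi(z)=1$ in $\Q(\mu)$ are exactly the elements of $\mu$. Indeed, $\mu$ consists of solutions, since $w$ divides $u+2$ in the odd case and $u^2+7u+10=(u+2)(u+5)$ in the even case. Conversely, by property 2 a solution is a root of unity. The roots of unity in $\Q(\mu)$ form the group $\mu$ if $w$ is even and $\pm\mu$ if $w$ is odd. In the odd case $\chi(-1)=-1$.
\end{enumerate}

Let $I,J$ be disjoint sets of indices. The matrix $\chi(M_{I,J})=(\chi(\alpha)^{a_{ij}})$ has rank at most $d^{18}$. By Proposition \ref{generic}, or trivially if $\alpha=1$, the block $T(t)_{I,J}$ has rank at most $d^{C\log d}$. Moreover $Z_{I,J}=M_{I,J}\bullet T(1/\alpha)_{I,J}$. So there is an integer $D$ with $d\leq D\leq d^{C\log d}$ which bounds the ranks of all such blocks of both $T(t)$ and $Z$.

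By Lemma \ref{complete}, after deleting at most $4D$ indices we can give $T(t)$ diagonal entries $f_j(t)\in\Q(t)$, and $Z$ diagonal entries $z_j\in\Q(\mu)$, so that both matrices have rank at most $D$. Let $\mathbf 1$ be the all-ones matrix. The three matrices
\[
T(t^2)-T(t)\bullet T(t),\qquad T(t)\bullet T(1/t)-\mathbf 1,\qquad\chi(Z)-\mathbf 1
\]
are diagonal and have rank $O(D^{18})$. After deleting $O(D^{18})$ further indices we therefore have, for all $j$,
\[
f_j(t^2)=f_j(t)^2,\qquad f_j(t)\neq0,\qquad\chi(z_j)=1.
\]
The last equation says that $z_j\in\mu$. The first shows that, for $\gamma\in\C^*$, the order of $f_j$ at $\gamma^2$ is twice its order at $\gamma$. These orders are bounded, so they all vanish, and $f_j$ is a constant times a power of $t$. The constant is nonzero and equals its square, so it is $1$.

On the remaining indices, the matrix $M'=Z\bullet T(\alpha)$ thus has rank at most $D^2$ and has all its entries in $G$. It agrees with $M$ off the diagonal. Since the diagonal entries of $M$ are not in $G$, the difference $M-M'$ is a nonsingular diagonal matrix. So at most $d+D^2$ indices remain, and $n=O(D^{18})$. This proves Theorem \ref{one}. \qed

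\section{Applications}

\subsection{Sumsets}

Roche-Newton and Zhelezov \cite{RZ} bounded the size of a set whose differences lie in a group of given rank, and the analogue for sums is in \cite{AS}. Both arguments rely on the Subspace Theorem and give bounds exponential in the rank. We obtain a polynomial bound, also for two different sets.

\begin{corollary}\label{sums}
Let $A,B\subset\C$ be finite and nonempty, and suppose that $A+B$ lies in a multiplicative group of rank at most $r$, where $r\geq1$. Then $\min(|A|,|B|)\leq(2r)^C$.
\end{corollary}

\begin{proof}
The matrix $(a+b)_{a\in A,\,b\in B}$ has rank at most two. Its $2\times2$ minors are $-(a-a')(b-b')\neq0$. So a submatrix of rank one has a single row or a single column, and contains at most a $1/\min(|A|,|B|)$ fraction of the entries. Now apply Theorem \ref{rect}.
\end{proof}

Splitting a set into two halves shows that $|A|\leq(2r)^C$ whenever the sums, or the differences, of distinct elements of $A$ lie in such a group. The example $A=B=\{1,\ldots,r\}$ shows that a power of $r$ is needed.

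For sets $A,B$ of $n$ positive integers, the corollary says that $\prod(a+b)$ has at least $cn^c$ distinct prime factors. The classical bounds are logarithmic. They are due to Erd\H os and Tur\'an \cite{ET} for one set and to Gy\H ory, Stewart and Tijdeman \cite{GST} for two. To our recollection, a bound of order $n^{1/2}$ for one set of integers (Problem 126 in Bloom's list of Erd\H os problems) was announced in 2026. This suggested looking for a polynomial dependence on $r$, and we claim no priority for that case.

\subsection{Distance sets and the sharpness of Theorem \ref{main}}

\begin{corollary}\label{dist}
If the distances between $n$ distinct points of $\R^d$ lie in a multiplicative group of rank at most $r$, where $r\geq1$, then $n\leq(2rd)^{Cd}$. There are such sets with $n\geq(r/d)^{d/2}$.
\end{corollary}

\begin{proof}
As in \cite{AS}, consider the matrix of squared distances. It has zero diagonal and rank at most $d+2$, so Theorem \ref{main} applies. For the lower bound take the grid $\{0,1,\ldots,s\}^d$ with $s=\lfloor\sqrt{r/d}\rfloor$. Its squared distances are positive integers not exceeding $r$. So its distances lie in the group generated by the square roots of the primes up to $r$.
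\end{proof}

The grid shows that $n(r,d)\geq(r/d)^{(d-2)/2}$ for $d\geq3$. If $r\geq d^2$, this is at least $(rd)^{d/18}$. The matrix $(i-j)$ shows that $n(r,2)\geq r+1$. Together with Theorem \ref{main}, this gives
\[
\log n(r,d)=\Theta(d\log r)\qquad\text{for all $d\geq2$ and $r\geq d^2$.}
\]

\section{Concluding remarks and open problems}

\begin{itemize}
\item
The matrices satisfying the rectangle condition of \cite[Section 5.1]{AS} have no principal submatrix of order three and rank one. By Theorem \ref{principal}, the bound of Theorem \ref{main} holds for them as well.

\item
If $G$ consists of roots of unity, we may take $D=d$ in Section 4.2. So in this case every $G$-matrix has rank at least $cn^{1/18}$.

\item
For the powers of two, the minimum rank is now known to lie between $\frac12\exp(c\sqrt{\log n})$ and $O(n^{1/3})$. We have not been able to decide whether it is at least a fixed power of $n$. This cannot be shown by strengthening Proposition \ref{generic}, which is sharp up to the value of $C$. To see this, index a matrix by the $l$-dimensional subspaces of $\mathbb F_2^{2l}$, and put $a_{UW}=\dim(U\cap W)$. Then $(2^{a_{UW}})$ is the Gram matrix of the indicator vectors of the subspaces, so its rank is at most $d=4^l$. On the other hand $(t^{a_{UW}})$ is diagonally dominant for large $t$. Its rank over $\Q(t)$ is therefore its order, which is at least $2^{l^2}=d^{(\log_2d)/4}$.

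\item
For fixed $r\geq2$ we conjecture that $\log n(r,d)$ is bounded by a power of $\log d$, while Theorem \ref{main} gives only $O(d\log d)$. The argument of Section 4 does not extend directly. An integer polynomial vanishing at $2,4,\ldots,2^l$ has maximum at least $2^{l(l+1)/2}$ on the unit circle, unless it is zero. In contrast, the pigeonhole principle gives a nonzero polynomial in two variables, of degree $O(l^2)$ and with coefficients $0,\pm1$, that vanishes at $(2^i,3^i)$ for all $i\leq l$. The group generated by $2$ and $3$ is the natural next case.
\end{itemize}

\end{document}
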